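\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\bydef}{:=}
\newcommand{\espan}[1]{\mathrm{span}\left\{#1\right\}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frgl}{\mathfrak{gl}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Falg}{\FF_{\mathrm{alg}}}
\newcommand{\un}{\underline{n}}
\newcommand{\one}{\underline{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
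\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{romanenumerate}
 {\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
 {\end{enumerate}}

\begin{document}

\title[Invariant products for the Lie algebras of Witt type]{Invariant bilinear products on irreducible modules for the Lie algebras of Witt type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The invariant bilinear products on the irreducible modules, restricted or not, for the Lie algebras $W(m;\un)$ are classified for all $m$ and $\un$, in any odd characteristic. Apart from the pointwise products, which come from $\frgl_m$, and the Lie bracket, they exist only for $m=1$. There is one in dimension $7^n$ in characteristic $7$, which for $n=1$ gives the trace zero octonions, and there is an $(n-1)$-dimensional space of them in dimension $p^n-1$. This determines the simple algebras on which $W(m;\un)$ acts irreducibly by derivations, and the result is extended to twisted forms over arbitrary fields of odd characteristic. The classification is shown to fail in characteristic $2$.
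\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be a field of characteristic $p>0$. Given positive integers $m$ and $n_1,\ldots,n_m$, write $\un=(n_1,\ldots,n_m)$ and $q_i=p^{n_i}$, and let $\eps_1,\ldots,\eps_m$ be the canonical basis of $\ZZ^m$. The divided power algebra $\cO=\cO(m;\un)$ has a basis $\{x^{(\alpha)}:0\leq\alpha_i<q_i\}$, with multiplication and derivations $\pd_1,\ldots,\pd_m$ given by
\[
x^{(\alpha)}x^{(\beta)}=\binom{\alpha+\beta}{\alpha}x^{(\alpha+\beta)},\qquad \pd_i\bigl(x^{(\alpha)}\bigr)=x^{(\alpha-\eps_i)}.
\]
The Lie algebras of \emph{Witt type} are the algebras $W=W(m;\un)\bydef\cO\pd_1\oplus\cdots\oplus\cO\pd_m$. They are simple if $p$ is odd (see, e.g., \cite[Chapter 4]{SF}). For $\un=\one\bydef(1,\ldots,1)$ they are the Jacobson--Witt algebras, for $m=1$ they are the Zassenhaus algebras, and $W(1;1)$ is the Witt algebra.

A bilinear product $M\times M\to M$ on a module for a Lie algebra is \emph{invariant} if the Lie algebra acts by derivations of it. Over an algebraically closed field of characteristic $p\geq5$, Castillo-Ramirez and Elduque \cite[Theorem 4]{CE} proved that $W(1;1)$ has a nontrivial, nonadjoint, restricted irreducible module with a nonzero invariant product only if $p=7$. The module is then unique, and the product is, up to a scalar, the commutator on the trace zero elements of the split Cayley algebra. This accounts for the embedding of the Witt algebra in $G_2$.

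Invariant products are related to invariant bilinear differential operators on tensor fields. In characteristic $0$ these were classified by Grozman \cite{Grozman}, who found an exceptional operator of order $3$ on the line. In characteristic $p$ and for $m=1$, Bouarroudj and Leites \cite{BL} found further operators, of arbitrarily high order, and gave a list of the indecomposable ones, based on computer calculations for orders up to $20$ and $p\leq19$. The two exceptional families below are given by operators from these papers, but neither classification is used in our proofs. For $m\geq2$ the fibers are irreducible modular representations of $\frgl_m$, whose tensor products cannot be decomposed in general, so we need arguments that avoid such decompositions.

Our purpose is to extend the theorem of Castillo-Ramirez and Elduque to all the Lie algebras of Witt type, to all their irreducible modules, and to all odd characteristics.

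This is done in Section \ref{se:odd}. In Section \ref{ss:construction} we construct four kinds of invariant products, and state the main result (Theorem \ref{th:main}): there are no others. In particular, if $m\geq2$, an invariant product on a nontrivial irreducible module is either a multiple of the Lie bracket of $W$, or the $\cO$-bilinear extension of a $\frgl_m$-invariant product. Section \ref{ss:reduction} reduces the problem to differential operators. Sections \ref{ss:leading} and \ref{ss:higher} study the leading terms of their symbols, which settles everything except the operators of order one. These are treated in Section \ref{ss:one}. In Section \ref{ss:forms} we list the simple algebras on which $W$ acts irreducibly, and we deal with twisted forms over arbitrary fields.

Section \ref{se:limits} shows that the theorem is false in characteristic $2$, and that its analogue for the Hamiltonian algebras is false too. We do not obtain a classification in these cases, nor for the special and contact algebras.

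\section{Odd characteristic}\label{se:odd}

Unless otherwise stated, $\FF$ is algebraically closed of odd characteristic $p$ in this section. All congruences are modulo $p$.

\subsection{Construction of the products}\label{ss:construction}

Grade $\cO$ and $W$ by $\deg x^{(\alpha)}=|\alpha|\bydef\sum_i\alpha_i$ and $\deg\pd_i=-1$, and denote by $\cO_{(k)}$ and $W_{(k)}$ the sums of the components of degree at least $k$. Write $x_i^{(r)}=x^{(r\eps_i)}$ and $x_i=x_i^{(1)}$. The component $W_0$ is $\frgl_m$, with $E_{ij}=x_i\pd_j$. For a restricted $\frgl_m$-module $V$, the \emph{tensor module} is $T(V)\bydef\cO\otimes V$, with
\begin{equation}\label{eq:action}
(f\pd_j)(g\otimes a)=f\pd_j(g)\otimes a+\sum_i\pd_i(f)g\otimes E_{ij}a.
\end{equation}
Taking constant terms gives a homomorphism of $W_{(0)}$-modules $T(V)\to V$, $s\mapsto s(0)$, where $W_{(1)}$ acts trivially on $V$.

The adjoint module is $T(W_{-1})$. Let $\Lambda^r$ be the $r$th exterior power of $\espan{x_1,\ldots,x_m}$. The modules $\Lambda^0,\ldots,\Lambda^m$ are called \emph{exceptional}, and $\Omega^r\bydef T(\Lambda^r)$ is the module of $r$-forms. The exterior differential $d:\Omega^{r-1}\to\Omega^r$ is a homomorphism of $W$-modules. So is the map $\int:\Omega^m\to\FF$ that takes the coefficient of the monomial of top degree, and it identifies $T(V)^*$ with $T(V^*\otimes\Lambda^m)$.

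\begin{lemma}\label{le:coinduced}
Let $D$ be a linear map from a $W$-module to $T(V)$ that commutes with $\pd_1,\ldots,\pd_m$. Then $D$ is determined by the map $s\mapsto D(s)(0)$. If the latter commutes with $W_{(0)}$, then $D$ commutes with $W$.
\end{lemma}
\begin{proof}
We have $D(s)=\sum_\alpha x^{(\alpha)}\otimes D(\pd^\alpha s)(0)$. For homogeneous $X\in W_{(0)}$, the map $DX-XD$ commutes with the $\pd_i$, by induction on the degree of $X$. Its values have zero constant term, so it vanishes.
\end{proof}

Any $\frgl_m$-invariant product on $V$ gives, by \eqref{eq:action}, a $W$-invariant \emph{pointwise product} on $T(V)$:
\begin{equation}\label{eq:pointwise}
(f\otimes a)\cdot(g\otimes b)=fg\otimes ab.
\end{equation}
For instance, for $m\geq2$ one may take $V=\mathfrak{psl}_m$ with its bracket.

Now let $m=1$, $q=p^n$, and write $T(\alpha)$ for the tensor module of the one-dimensional module on which $x\pd$ acts as $\alpha\in\FF_p$. Let $F=\sum_ic_i\xi^i\eta^{k-i}$ be a homogeneous polynomial of degree less than $q$ in each variable. By Lemma \ref{le:coinduced}, the map
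\[
T(\alpha)\times T(\beta)\to T(\alpha+\beta+k),\qquad(f,g)\mapsto\sum_ic_i\,\pd^i(f)\,\pd^{k-i}(g),
\]
is invariant if and only if $F$ is annihilated by the operators
\[
A_r^{\alpha,\beta}\bydef\xi\pd_\xi^{(r+1)}+\alpha\pd_\xi^{(r)}+\eta\pd_\eta^{(r+1)}+\beta\pd_\eta^{(r)},\qquad1\leq r\leq q-2.
\]
Here $\pd_\xi^{(r)}\xi^i=\binom ir\xi^{i-r}$, and $A_r^{\alpha,\beta}$ is the transpose of the action of $x^{(r+1)}\pd$ on $T(\alpha)\otimes T(\beta)$.

For $k=3$ and $\alpha=\beta=-3$ these conditions read
\begin{equation}\label{eq:cubic}
\begin{aligned}
r=1:&\quad6c_3+3c_2=5(c_2+c_1)=3c_1+6c_0=0,\\
r=2:&\quad8c_3+3c_1=3c_2+8c_0=0,\\
r=3:&\quad3(c_3+c_0)=0.
\end{aligned}
\end{equation}
If $p=7$ they are satisfied by $2\xi^3+3\xi^2\eta-3\xi\eta^2-2\eta^3$. Hence $T(-3)$ has the invariant product
\begin{equation}\label{eq:Grozman}
f\cdot g=2f'''g+3f''g'-3f'g''-2fg'''.
\end{equation}
This is Grozman's operator on densities of weight $-2/3$ (see \cite{Grozman}).

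Finally, let $N=p^s$ with $1\leq s<n$. The polynomial $\xi^N\eta-\xi\eta^N$ is annihilated by all the $A_r^{0,0}$, so it gives an invariant map $\Omega^0\times\Omega^0\to\Omega^1$. This map vanishes if either argument is constant. Since $N$ is odd, integration by parts shows that its values lie in $\ker\int=d\Omega^0$. Therefore the module $d\Omega^0\cong\cO/\FF1$ has the invariant products
\begin{equation}\label{eq:exact}
(f\,dx)\cdot_s(g\,dx)=\bigl(\pd^{p^s-1}(f)\,g-f\,\pd^{p^s-1}(g)\bigr)dx,\qquad1\leq s\leq n-1.
\end{equation}
They are linearly independent, as they are nonzero and have different degrees. Up to sign, they are the restrictions to exact forms of the operators $Bj$ of \cite{BL}.

\begin{theorem}\label{th:main}
Let $W=W(m;\un)$ over an algebraically closed field of odd characteristic $p$. Up to isomorphism, the nontrivial irreducible $W$-modules with a nonzero invariant bilinear product, and all the invariant products on them, are the following:
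\begin{enumerate}
\item The modules $T(V)$, where $V$ is a nonexceptional irreducible restricted $\frgl_m$-module with a nonzero invariant product, with the pointwise products \eqref{eq:pointwise}. This case occurs if and only if $m\geq2$.
\item The adjoint module, with the scalar multiples of the Lie bracket.
\item For $m=1$ and $p=7$, the module $T(-3)$, of dimension $7^n$, with the scalar multiples of \eqref{eq:Grozman}.
\item For $m=1$ and $n\geq2$, the module $d\Omega^0$, of dimension $p^n-1$, with the linear combinations of the $n-1$ products \eqref{eq:exact}.
\end{enumerate}
\end{theorem}

For $m=n=1$ only (2) and (3) remain, and we recover \cite[Theorem 4]{CE}. The proof will be completed in Section \ref{ss:one}.

\subsection{Reduction to tensor modules}\label{ss:reduction}

Let $\frn^+$ and $\frn^-$ be the spans of the $E_{ij}$ with $i<j$ and with $i>j$, respectively. We use the following standard facts about an irreducible restricted $\frgl_m$-module $V$ (see \cite[II.2 and II.3]{Jantzen}). It comes from an irreducible rational $\GL_m$-module. We fix one, the natural one for $W_{-1}$ and $\Lambda^r$, so that weights lie in $\ZZ^m$. Let $v^+$ and $v^-$ be highest and lowest weight vectors, of weights $\lambda$ and $\mu=(\lambda_m,\ldots,\lambda_1)$, so $\mu_1\leq\cdots\leq\mu_m$. Then $V=U(\frn^+)v^-$, the vectors annihilated by $\frn^-$ are the multiples of $v^-$, and $\mu$ modulo $p$ determines the $\frgl_m$-module $V$. Thus $V$ is exceptional if and only if $\mu\equiv(0,\ldots,0,1,\ldots,1)$, and $V\cong W_{-1}$ if and only if $\mu\equiv-\eps_1$.

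A second irreducible restricted module will be denoted by $V'$, its lowest weight by $\mu'$, and $\varphi$ will be a linear form on $V'$ with kernel $\frn^+V'$. We order $\ZZ^m$ lexicographically, so that $\eps_1>\cdots>\eps_m$.

The next lemma and the irreducibility statement that follows it belong to the known theory of graded modules (see \cite{Shen}). We include proofs that cover $p=3$.

\begin{lemma}\label{le:unary}
After identifying isomorphic fibers, any homomorphism $D:T(V)\to T(V')$ is a scalar multiple of the identity, of $d:\Omega^{r-1}\to\Omega^r$, or of $\int:\Omega^m\to\FF1\subseteq\Omega^0$.
\end{lemma}
\begin{proof}
Let $D\neq0$. The constant terms of its values form a nonzero submodule of $V'$, so the linear form $w(s)=\varphi(D(s)(0))$ is nonzero. It vanishes on the images of $W_{(1)}$, $\frn^+$ and $E_{ii}-\mu_i'$. Let $\kappa$ be greatest with $w(x^{(\kappa)}\otimes V)\neq0$. Then $w(x^{(\kappa)}\otimes\frn^+V)=0$, so $w(x^{(\kappa)}\otimes v^-)\neq0$ and $\mu'\equiv\mu+\kappa$.

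Suppose $k\bydef\kappa_i>0$. Applying $x_i^{(r+1)}\pd_i$ to $x^{(\kappa-r\eps_i)}\otimes v^-$ gives $\binom k{r+1}+\mu_i\binom kr\equiv0$ for $1\leq r\leq\min(k,q_i-2)$. If $k\leq q_i-2$, the values $r=k$ and $r=k-1$ force $\mu_i\equiv0$ and $k=1$. Otherwise $k=q_i-1$, and $r=1$ gives $\mu_i\equiv1$. For $j\neq i$ put $u=x_jx^{(\kappa-\eps_i)}\otimes E_{ij}v^-$. Then
\begin{align*}
(x_ix_j\pd_j)\bigl(x^{(\kappa-\eps_i)}\otimes v^-\bigr)&=k(\kappa_j+\mu_j)\,x^{(\kappa)}\otimes v^-+u,\\
(x_i\pd_j)\bigl(x_jx^{(\kappa-\eps_i)}\otimes v^-\bigr)&=k(\kappa_j+1)\,x^{(\kappa)}\otimes v^-+u.
\end{align*}
If $j<i$, then $w(u)=0$ and the first line gives $\mu_j'\equiv0$. If $j>i$, the two lines give $\mu_j\equiv1$.

Hence, if some $\kappa_i$ equals $1$, then $\kappa=\eps_i$, $V\cong\Lambda^{m-i}$ and $V'\cong\Lambda^{m-i+1}$. Assume now that $\kappa\neq0$ and that no $\kappa_i$ equals $1$. Then $\kappa_1>0$: otherwise, applying $x_i^{(2)}\pd_1$ to $x_1x^{(\kappa-2\eps_i)}\otimes v^-$, where $\kappa_i>0$, would give $w(x^{(\kappa)}\otimes v^-)=0$. So $\mu\equiv\one$ and $V\cong\Lambda^m$. If $\kappa_j=0$, the same contradiction follows by applying $x_1^{(2)}\pd_j$ to $x_jx^{(\kappa-2\eps_1)}\otimes v^-$. Thus $\kappa\equiv-\one$ and $V'\cong\Lambda^0$. Finally, $\kappa=0$ gives $V\cong V'$.

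In all cases $\kappa$ is determined by $V$ and $V'$. The linear form $D\mapsto w(x^{(\kappa)}\otimes v^-)$ is therefore injective, and the result follows.
\end{proof}

\begin{lemma}\label{le:modules}
A nontrivial irreducible $W$-module $M$ with a nonzero invariant product is isomorphic to $T(V)$, with $V$ irreducible, restricted and nonexceptional, or to $d\Omega^{r-1}$, with $1\leq r\leq m$. All these modules are irreducible.
\end{lemma}
\begin{proof}
The module $M$ is finite-dimensional, as $U(W)$ is finite over its center. The subalgebra $W_{(0)}$ is closed under the $p$th power $X\mapsto X^{[p]}$ of $\Der(\cO)$. The elements $\pd_i^{q_i}$ and $X^p-X^{[p]}$, $X\in W_{(0)}$, are central in $U(W)$. Each of them acts on $M$ both as a scalar $c$ and as a derivation, so $c=2c$ and $c=0$.

Now let $M$ be any irreducible module annihilated by these elements. The ideal $W_{(1)}$ of $W_{(0)}$ acts nilpotently, so an irreducible $W_{(0)}$-quotient $\pi:M\to V'$ is a restricted $\frgl_m$-module. By Lemma \ref{le:coinduced}, $s\mapsto\sum_\alpha x^{(\alpha)}\otimes\pi(\pd^\alpha s)$ embeds $M$ in $T(V')$. The same applies to $M^*$, so $M$ is also a quotient of some $T(V)$. Hence $M$ is the image of one of the maps in Lemma \ref{le:unary}. This proves the first assertion. The second follows by applying the same argument to an irreducible submodule of $T(V)$ or of $d\Omega^{r-1}$, since the central elements above annihilate the tensor modules, by Lemma \ref{le:coinduced}.
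\end{proof}

\subsection{Leading terms}\label{ss:leading}

By Lemma \ref{le:coinduced}, an invariant bilinear map $B:T(V)\times T(V)\to T(V')$ has the form
\[
B(f\otimes a,g\otimes b)=\sum_{\alpha,\beta}\pd^\alpha(f)\,\pd^\beta(g)\otimes B_{\alpha\beta}(a,b),
\]
where $B_{\alpha\beta}(a,b)=B(x^{(\alpha)}\otimes a,x^{(\beta)}\otimes b)(0)$. The terms with $|\alpha|+|\beta|=k$ form the component of $B$ that lowers degrees by $k$. This component is again invariant, and it is said to be \emph{homogeneous of order $k$}. In this subsection we assume that $B\neq0$, $V\not\cong\Lambda^m$ and $V'\not\cong\Lambda^0$.

Identify $T(V)\otimes T(V)$ with $\cO\otimes\cO\otimes V\otimes V$, and call $x$ and $y$ the variables of the two copies of $\cO$. As before, the linear form $w(s)=\varphi(B(s)(0))$ on this space is nonzero. (It is a highest singular vector, in the language of \cite{Grozman}.) We record it by means of the \emph{symbol}
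\[
\sigma(a,b)\bydef\sum_{\alpha,\beta}\varphi\bigl(B_{\alpha\beta}(a,b)\bigr)\xi^\alpha\eta^\beta\in\FF[\xi_1,\ldots,\xi_m,\eta_1,\ldots,\eta_m]/(\xi_i^{q_i},\eta_i^{q_i}).
\]
The transposes of the multiplication by $x^{(\gamma)}$ and of $\pd/\pd x_j$ are $\pd_\xi^{(\gamma)}=\prod_i\pd_{\xi_i}^{(\gamma_i)}$ and the multiplication by $\xi_j$. Hence, for $x^{(\gamma)}\pd_j\in\frn^++W_{(1)}$,
\begin{multline}\label{eq:symbol}
\bigl(\xi_j\pd_\xi^{(\gamma)}+\eta_j\pd_\eta^{(\gamma)}\bigr)\sigma(a,b)\\
+\sum_{i:\,\gamma_i>0}\Bigl(\pd_\xi^{(\gamma-\eps_i)}\sigma(E_{ij}a,b)+\pd_\eta^{(\gamma-\eps_i)}\sigma(a,E_{ij}b)\Bigr)=0.
\end{multline}
Give $\xi_i$ and $\eta_i$ the multidegree $\eps_i$, and let $\sigma_\kappa$ be the component of $\sigma$ of multidegree $\kappa$. For weight vectors $a$ and $b$, invariance under the $E_{ii}$ shows that $\sigma_\kappa(a,b)=0$ unless $\kappa+\wt a+\wt b\equiv\mu'$.

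For $g\in\cO$, define $g(x-y)$ by linearity from $(x-y)^{(\alpha)}=\sum_\beta(-1)^{|\beta|}x^{(\alpha-\beta)}y^{(\beta)}$. The substitution $y\mapsto x$ takes $g(x-y)$ to $g(0)$.

\begin{lemma}\label{le:three}
For any $g,h\in\cO_{(2)}$, the form $w$ vanishes on all the multiples of
\[
g(x)h(y),\qquad g(x)h(x-y),\qquad g(y)h(y-x).
\]
In particular, no monomial in $\sigma(a,b)$ has total degree at least $2$ both in $\xi$ and in $\eta$.
\end{lemma}
\begin{proof}
The ring $\cR=\cO\otimes\cO\otimes\cO$, with variables $x,y,z$, acts on the space of linear maps $T(V)\otimes T(V)\to T(V')$: the first two factors multiply the arguments and the third one multiplies the value. On the arguments, write \eqref{eq:action} as $\pd_j\circ f+\sum_i(E_{ij}-\delta_{ij})\circ\pd_i(f)$. The invariance of $B$ under $f\pd_j$ becomes
\begin{equation}\label{eq:three}
\sum_{u\in\{x,y,z\}}\Bigl(f(u)D_j^u+\sum_i(\pd_if)(u)C_{ij}^u\Bigr)=0,
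\end{equation}
where the maps $D_j^u$ and $C_{ij}^u$ do not depend on $f$. Here $C_{ij}^z=E_{ij}\circ B$, while $C_{ij}^x$ and $C_{ij}^y$ are $-B\circ(E_{ij}-\delta_{ij})$, with $E_{ij}$ acting on the first and second copy of $V$, respectively.

By $\cR$-linearity, \eqref{eq:three} holds for any $f=f(t)\in\cR\otimes\cO$, where $t$ is the variable of the last factor. Take $f=(t_i-z_i)g(t-x)h(t-y)$. It vanishes at $t=x,y,z$, and its first derivatives vanish at $t=x,y$. We get $g(z-x)h(z-y)C_{ij}^z=0$ for all $i,j$. As $V'$ has no nonzero invariants, $g(z-x)h(z-y)B=0$.

Since $V\not\cong\Lambda^m$, we have $\sum_{i,j}(E_{ij}-\delta_{ij})V=V$. Permuting the roles of $x,y,z$ we then obtain $g(x-z)h(x-y)B=0$ and $g(y-z)h(y-x)B=0$. Taking constant terms of the values amounts to putting $z=0$, and this gives the result.
\end{proof}

Given $q=p^n$ and $\alpha,\beta\in\FF_p$, a polynomial $\sum_ic_i\xi^i\eta^{k-i}$ in two variables, of degree less than $q$ in each, will be called \emph{$(\alpha,\beta)$-admissible} if it is annihilated by $A_r^{\alpha,\beta}$ and $A_r^{\beta,\alpha}$ for $1\leq r\leq q-2$, and if, for $2\leq s\leq k-2$,
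\begin{equation}\label{eq:gap}
c_s=0,\qquad\binom ksc_k=\binom{k-1}sc_{k-1},\qquad\binom ksc_0=\binom{k-1}sc_1.
\end{equation}

From now on, $\kappa$ is the greatest multidegree with $\sigma_\kappa\neq0$, and
\[
\nu\bydef\mu'-\mu-\kappa,\qquad\cS\bydef\espan{\sigma_\kappa(a,b):a,b\in V}.
\]
Replacing $B$ by its opposite exchanges $\xi$ and $\eta$ in $\cS$. We refer to this as \emph{symmetry}.

\begin{lemma}\label{le:leading}
Let $\cS_i$ be the space of $(\mu_i,\nu_i)$-admissible polynomials of degree $\kappa_i$ in $\xi_i,\eta_i$, for $q=q_i$. Then:
\begin{enumerate}
\item $\cS$ is spanned by the $\sigma_\kappa(v^-,b)$ with $\wt b\equiv\nu$, and also by the $\sigma_\kappa(b,v^-)$ with $\wt b\equiv\nu$.
\item $\cS\subseteq\cS_1\otimes\cdots\otimes\cS_m$.
\item If $\kappa_1=0$, the elements of $\cS$ have degree at most $1$ in each variable.
\item If $\cS_i$ is spanned by $\xi_i^N\eta_i-\xi_i\eta_i^N$ with $N\geq2$, then $\kappa_j=0$ for all $j\neq i$.
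\end{enumerate}
\end{lemma}
\begin{proof}
For $i<j$ we have $\sigma_{\kappa+\eps_i-\eps_j}=0$, so \eqref{eq:symbol} gives $\sigma_\kappa(E_{ij}a,b)=-\sigma_\kappa(a,E_{ij}b)$. As $V=U(\frn^+)v^-$, (1) follows.

By (1) and \eqref{eq:symbol} for $x_i^{(r+1)}\pd_i$, the operators $A_r^{\mu_i,\nu_i}$ and $A_r^{\nu_i,\mu_i}$ in the variables $\xi_i,\eta_i$ annihilate $\cS$. Lemma \ref{le:three}, with $g=x_i^{(s)}$ and $h=x_i^{(\kappa_i-s)}$, gives \eqref{eq:gap} for the coefficient of each monomial in the remaining variables. (If $s$ or $\kappa_i-s$ is at least $q_i$, all the coefficients in \eqref{eq:gap} are zero.) This proves (2).

For (3), use \eqref{eq:symbol} for $x_i^{(s)}\pd_1$, with $i>1$ and $2\leq s<q_i$. Since $\sigma_{\kappa+\eps_1-\eps_i}=0$, we get $\xi_1\pd_{\xi_i}^{(s)}\sigma_\kappa+\eta_1\pd_{\eta_i}^{(s)}\sigma_\kappa=0$, and both derivatives vanish if $\kappa_1=0$. Part (4) follows from (2) and the last assertion of Lemma \ref{le:three}.
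\end{proof}

\begin{lemma}\label{le:one}
Let $F\neq0$ be an $(\alpha,\beta)$-admissible polynomial of degree $k\geq1$.
\begin{enumerate}
\item If $k\geq4$, then $\alpha=\beta=0$ and $F$ is a multiple of $\xi^N\eta-\xi\eta^N$, for a power $N$ of $p$ with $p\leq N<q$.
\item If $\beta=-k$, then $F$ is a multiple of one of the polynomials in Table \ref{ta:list}.
\item If $\alpha=0$ and $\beta=1-k$, then $k\neq2,3$.
\end{enumerate}
\end{lemma}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccc|l}
$p$&$k$&$\alpha$&$F$\\ \hline
any&$1$&$1$&$\xi+\eta$\\
any&$1$&$-1$&$\xi-\eta$\\
$7$&$3$&$-3$&$2\xi^3+3\xi^2\eta-3\xi\eta^2-2\eta^3$\\
$3$&$2$&$0$&$(\xi+\eta)^2$\\
$3$&$2$&$1$&$c\,\xi^2+c'\eta^2$\\
$3$&$3$&$0$&$\xi^2\eta-\xi\eta^2$
\end{tabular}
\medskip
\caption{The possible $(\alpha,-k)$-admissible polynomials of degree $k$.}\label{ta:list}
\end{table}

\begin{proof}
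We separate the cases according to the degree.
\begin{romanenumerate}
\item Let $k=4$ and $p\geq5$. By \eqref{eq:gap}, $c_2=0$, $c_3=2c_4$ and $c_1=2c_0$, so we may assume $c_4\neq0$. The coefficient of $\xi^2\eta$ in $A_1^{\alpha,\beta}F$ and that of $\xi^2$ in $A_2^{\alpha,\beta}F$ give $3+3\alpha=4+6\alpha=0$, which is impossible.

\item In all the other cases with $k\geq4$, we claim that $F=\xi^Nu+\eta^Nv$, with $N\geq p$ a power of $p$ and $u,v$ homogeneous of degree at most $1$. This is clear for $k=4$ and $p=3$, so let $k\geq5$.

If $c_1$ or $c_{k-1}$ is nonzero, comparing \eqref{eq:gap} for $s$ and $k-s$ shows that the numbers $\binom{k-1}s$, $1\leq s\leq k-2$, are all congruent. If they were not zero modulo $p$, the identity $s\binom{k-1}s=(k-s)\binom{k-1}{s-1}$ for $s=2,3$ would give $4\equiv k\equiv6$. So they are zero and $k-1$ is a power of $p$. If $c_1=c_{k-1}=0$, then $\binom ks\equiv0$ for $2\leq s\leq k-2$. Hence $k\geq p$, and the largest power $N\leq k$ of $p$ satisfies $N\geq k-1$, because $\binom kN\not\equiv0$. The claim follows.

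As $F\neq0$, we have $N<q$, and $0=A_{N-1}^{\alpha,\beta}F=\xi u+\eta v$. Thus $F=c(\xi^N\eta-\xi\eta^N)$. Now $A_1^{\alpha,\beta}F=c(\beta\xi^N-\alpha\eta^N)$, and (1) is proved. In particular, $\beta\neq-k$ when $k\geq4$.

\item Let $k\leq3$ and $\alpha\neq\beta$. Subtracting $A_1^{\beta,\alpha}$ from $A_1^{\alpha,\beta}$ gives $\pd_\xi F=\pd_\eta F$. If $k=p=3$, then $F=c_3\xi^3+c_0\eta^3$, so $q>3$ and $A_2^{\alpha,\beta}F=c_3\xi+c_0\eta\neq0$, a contradiction. Hence $k<p$ and $F$ is a multiple of $(\xi+\eta)^k$. The operator $A_1^{\alpha,\beta}$ gives $\alpha+\beta=(1-k)/2$. If $k\geq2$ and $p\geq5$, then $A_2^{\alpha,\beta}$ gives $\alpha+\beta=(2-k)/3$, so $k\equiv-1$, which is impossible. So either $k=1$ and $\alpha+\beta=0$, or $p=3$, $k=2$ and $\alpha+\beta=1$. This proves (3), and it proves (2) for $\alpha\neq\beta$.

\item Let $k\leq3$ and $\alpha=\beta=-k$. For $k=1$ we get $c_0+c_1=0$. For $k=2$ we get $3c_2+2c_1=2c_1+3c_0=0$ and, if $p\geq5$, also $c_0+c_2=0$. So $p=3$ and $c_1=0$. For $k=3$ we use \eqref{eq:cubic}. If $p\geq5$ it gives $c_2=-2c_3$, $c_1=-2c_0$, $c_0=-c_3$ and $14c_3=0$, so $p=7$. If $p=3$ it gives $c_1=-c_2$, and $c_0=c_3=0$ holds either because $q=3$ or by the equations for $r=2$.\qedhere
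\end{romanenumerate}
\end{proof}

\subsection{Exact forms and products of higher order}\label{ss:higher}

\begin{proposition}\label{pr:exact}
If $m\geq2$, the modules $d\Omega^{r-1}$, $1\leq r\leq m$, have no nonzero invariant product. If $m=1$, the invariant products on $d\Omega^0$ are the linear combinations of \eqref{eq:exact}.
\end{proposition}
\begin{proof}
The module is graded, so it is enough to consider a nonzero homogeneous invariant product. Put $B(s,t)=ds\cdot dt$, so that $V=\Lambda^{r-1}$ and $V'=\Lambda^r$. With $l=m-r+1$ we have $v^-=x_{l+1}\wedge\cdots\wedge x_m$ and $\nu=\eps_l-\kappa$. By Lemma \ref{le:one}, the spaces $\cS_i$ with $i\neq l$ and $\kappa_i>0$ are described by Table \ref{ta:list}, with $\alpha=0$ for $i<l$. Moreover, either $\kappa_l\leq1$ or $\kappa_l\geq4$.

First we show that $\kappa_j>0$ for some $j\geq l$. Let $h=\prod_{j\geq l}x_j^{(q_j-1)}$. The coefficient of $dx_l\wedge\cdots\wedge dx_m$ in an exact form lies in $\sum_{j\geq l}\pd_j\cO$, so $h$ does not occur in it. But if $\sigma(a,b)$ contained a monomial $\xi^\alpha\eta^\beta$ involving only indices less than $l$, then $h$ would occur in that coefficient of $B(x^{(\alpha)}h\otimes a,x^{(\beta)}\otimes b)$.

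By Lemma \ref{le:leading}(4), it follows that $\cS_i$ is spanned by $1$ or by $(\xi_i+\eta_i)^2$ for each $i<l$. Now $f\otimes v^-$ is closed whenever $f$ depends only on $x_{l+1},\ldots,x_m$. By Lemma \ref{le:leading}(1), every monomial of an element of $\cS$ therefore involves one of $\xi_1,\ldots,\xi_l$, and also one of $\eta_1,\ldots,\eta_l$. This is impossible if $\kappa_l\leq1$.

Hence $\cS_l$ is spanned by $\xi_l^N\eta_l-\xi_l\eta_l^N$, with $N$ as in Lemma \ref{le:one}(1), and $\kappa=(N+1)\eps_l$ by Lemma \ref{le:leading}(4). Then $\nu\equiv0$. As $\nu$ is congruent to a weight of $\Lambda^{r-1}$, we get $r=1$ and $l=m$. On the other hand, $l=1$ by Lemma \ref{le:leading}(3). So $m=1$, and the product is a multiple of one in \eqref{eq:exact}.
\end{proof}

\begin{proposition}\label{pr:higher}
Let $V$ be nonexceptional, and let $B$ be a nonzero invariant product on $T(V)$, homogeneous of order at least $2$. Then $m=1$, $p=7$, $T(V)=T(-3)$, and $B$ is a multiple of \eqref{eq:Grozman}.
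\end{proposition}
\begin{proof}
Here $V'=V$ and $\nu=-\kappa$, so each $\cS_i$ with $\kappa_i>0$ is described by Table \ref{ta:list}, with $\alpha\equiv\mu_i$. If $m=1$, then $\mu\not\equiv0,1$ and the table gives the result. We assume $m\geq2$ and reach a contradiction in three steps.
\begin{romanenumerate}
\item \emph{If $i<l$ and $\kappa_i,\kappa_l>0$, then $p=3$, $\kappa_i=2$ and $\mu_l\equiv1$.}

Write $0\neq F\in\cS$ as $\sum_s\xi_i^s\eta_i^{\kappa_i-s}F_s$, with $F_s$ free of $\xi_i,\eta_i$. Since $\sigma_{\kappa+\eps_i-\eps_l}=0$, Lemma \ref{le:leading}(1) and \eqref{eq:symbol} for $x_ix_l\pd_i$ show that $(\xi_i\pd_{\xi_i}+\mu_i)\pd_{\xi_l}+(\eta_i\pd_{\eta_i}-\kappa_i)\pd_{\eta_l}$ annihilates $F$. That is,
\begin{equation}\label{eq:current}
(s+\mu_i)\,\pd_{\xi_l}F_s=s\,\pd_{\eta_l}F_s\quad\text{for all }s.
\end{equation}

Suppose $\mu_i\not\equiv0$. By the table and symmetry we may assume $F_0\neq0$, and \eqref{eq:current} gives $\pd_{\xi_l}F_0=0$. Looking at $\cS_l$ in the table, we see that $p=3$, $\kappa_l=2$, and $\eta_l^2$ divides $F_0$. If $\kappa_i=1$, then $F_1=\pm F_0$ contradicts \eqref{eq:current} for $s=1$. Otherwise $\kappa_i=2$, and Lemma \ref{le:three} for $y_i^{(2)}(y_l-x_l)^{(2)}$ says that $\pd_{\eta_l}^{(2)}-\pd_{\xi_l}\pd_{\eta_l}+\pd_{\xi_l}^{(2)}$ annihilates $F_0$, which is false.

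So $\mu_i\equiv0$ and $p=3$. By Lemma \ref{le:leading}(4), $F=(\xi_i+\eta_i)^2F_0$. Now \eqref{eq:current} for $s=1$ gives $\pd_{\xi_l}F_0=\pd_{\eta_l}F_0$, so $\cS_l$ is spanned by $\xi_l+\eta_l$ or by $(\xi_l+\eta_l)^2$. The latter is excluded by the last assertion of Lemma \ref{le:three}, whence $\mu_l\equiv1$.

\item \emph{We have $\kappa_1\geq2$, and $\mu_j\equiv1$ for all $j>1$.}

As $|\kappa|\geq2$, step (i) shows that the first nonzero entry of $\kappa$ is at least $2$. By Lemma \ref{le:leading}(3) and the table, this entry is $\kappa_1$. Suppose $\mu_j\not\equiv1$ for some $j>1$. Then $\kappa_j=0$ by step (i). Let $\wt b\equiv-\kappa$, $F=\sigma_\kappa(v^-,b)$ and $\kappa'=\kappa-\eps_1+\eps_j$, and write
\[
\sigma_{\kappa'}(E_{1j}v^-,b)=\xi_jG_1+\eta_jH_1,\qquad\sigma_{\kappa'}(v^-,E_{1j}b)=\xi_jG_2+\eta_jH_2.
\]
We use \eqref{eq:symbol} three times. For $x_j^{(2)}\pd_j$ and the pair $(E_{1j}v^-,b)$ it gives $(\mu_j-1)G_1=0$, so $G_1=0$. For $x_1\pd_j$ and the pair $(v^-,b)$ it then gives $G_2=-\pd_{\xi_1}F$. For $x_1^{(2)}\pd_1$ and the pair $(v^-,E_{1j}b)$ it gives $A_1^{\mu_1,\nu_1+1}G_2=0$, in the variables $\xi_1,\eta_1$. Since $A_1^{\mu_1,\nu_1}F=0$ and
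\[
A_1^{\alpha,\beta+1}\pd_\xi-\pd_\xi A_1^{\alpha,\beta}=\pd_\xi\pd_\eta-\pd_\xi^{(2)},
\]
the operator $\pd_{\xi_1}\pd_{\eta_1}-\pd_{\xi_1}^{(2)}$ annihilates $\cS$. By symmetry, so does $\pd_{\xi_1}\pd_{\eta_1}-\pd_{\eta_1}^{(2)}$. But $\pd_\xi\pd_\eta-\pd_\xi^{(2)}$ takes the last four polynomials in the table to $-9\eta$, $1$, $-c$ and $2\xi$, respectively, and the other operator takes $c\,\xi^2+c'\eta^2$ to $-c'$. Hence $\cS=0$, a contradiction.

\item Thus $\mu\equiv(\mu_1,1,\ldots,1)$. If $p=3$, the table gives $\mu_1\equiv0$ or $1$, so $V$ is exceptional, contrary to our hypothesis. Otherwise $p=7$, $\mu_1\equiv-3$, and $\kappa=3\eps_1$ by step (i). Then $V\cong S^4(W_{-1})\otimes\Lambda^m$, whose weights are the $\one-\gamma$ with $\gamma_i\geq0$ and $|\gamma|=4$. As $m\geq2$, none of them is congruent to $\nu=-3\eps_1$. This contradicts Lemma \ref{le:leading}(1).\qedhere
\end{romanenumerate}
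\end{proof}

\subsection{Products of order one}\label{ss:one}

\begin{proposition}\label{pr:one}
Let $V$ be nonexceptional, and let $B$ be a nonzero invariant product on $T(V)$, homogeneous of order $1$. Then $T(V)$ is the adjoint module and $B$ is a multiple of the Lie bracket.
\end{proposition}
\begin{proof}
For $m=1$ this follows from Table \ref{ta:list}, so let $m\geq2$. The product is determined by the $\frgl_m$-homomorphisms $P,Q:\Lambda^1\to\Hom(V\otimes V,V)$ given by
\[
P(\zeta)(a,b)=B(\zeta\otimes a,1\otimes b)(0),\qquad Q(\zeta)(a,b)=B(1\otimes a,\zeta\otimes b)(0).
\]
For $\zeta\in\Lambda^1$ and $D\in W_{-1}$, invariance under $\frac12\zeta^2D$ gives
\begin{equation}\label{eq:PQ}
P(\zeta)(Xa,b)+Q(\zeta)(a,Xb)=0,\quad\text{where }X=\zeta D\in\frgl_m.
\end{equation}
The pairs $(P,Q)$ of $\frgl_m$-homomorphisms that satisfy \eqref{eq:PQ} form a nonzero rational $\GL_m$-module $\cH$. It suffices to prove that $V\cong W_{-1}$ and $\dim\cH=1$.

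Let $G^+$ and $G^-$ be the groups of upper and lower triangular matrices. Replace $(P,Q)$ by an eigenvector of $G^-$ in $\cH$, of weight $-\tau$. Then $\tau_1\geq\cdots\geq\tau_m$, and $\tau\equiv0$ because $\frgl_m$ annihilates $\cH$. For weight vectors $a,b$, the vectors $P(x_i)(a,b)$ and $Q(x_i)(a,b)$ have weight $\eps_i+\wt a+\wt b-\tau$. All the weights of $V$ have the same sum of entries, so $\theta\bydef\tau-\mu\in\ZZ^m$ satisfies
\begin{equation}\label{eq:theta}
\theta_1\geq\cdots\geq\theta_m,\qquad\theta_1+\cdots+\theta_m=1.
\end{equation}
If $V=W_{-1}$, the entries of any weight of $\cH$ are multiples of $p$ between $-2$ and $2$. In that case the whole of $\cH$ has weight $0$, and $\theta=\eps_1$.

Put $V_1=V_2=V$ and $V_3=V^*\otimes\Lambda^m$, with highest weight vectors $v_1^+,v_2^+,v_3^+$. Regard
\[
S_1(\zeta)=Q(\zeta),\qquad S_2(\zeta)=-P(\zeta),\qquad S_3(\zeta)=P(\zeta)-Q(\zeta)
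\]
as linear forms on $V_1\otimes V_2\otimes V_3$. Their sum is zero. Let $X_r$ denote the action of $X=\zeta D$ on the $r$th factor. As $X\zeta=\tr(X)\zeta$, equivariance gives $S_r(\zeta)\circ(X_1+X_2+X_3)=0$. Together with \eqref{eq:PQ}, which says that $S_1(\zeta)\circ X_2=S_2(\zeta)\circ X_1$, this yields
\begin{equation}\label{eq:S}
S_r(\zeta)\circ X_s=S_s(\zeta)\circ X_r\quad\text{for all }r,s\in\{1,2,3\}.
\end{equation}
Let $S_r^+(\zeta)$ be the bilinear form obtained by inserting $v_r^+$ as the $r$th argument of $S_r(\zeta)$, and let $K=\espan{x_1,\ldots,x_{m-1}}$. There are four steps.
\begin{romanenumerate}
\item \emph{If $S_r^+(K)\neq0$ for some $r$, then $\theta_1=1$.}

Let $i<m$ be least with $S_r^+(x_i)\neq0$. For $\zeta\in\espan{x_1,\ldots,x_i}$ and $j>i$, the element $X=\zeta\pd_j$ annihilates $v_r^+$, so $S_r^+(\zeta)\circ X_s=0$ for $s\neq r$, by \eqref{eq:S}. Take $\zeta=x_i$, and then $\zeta=x_i+x_k$ with $k<i$. We see that $S_r^+(x_i)$ vanishes whenever one of its two arguments lies in $\sum_{k\leq i<j}E_{kj}V_s$.

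Since $V_s$ is generated under $\frn^+$ by its lowest weight vector, this subspace contains every weight vector for which the sum of the first $i$ entries of the weight is not minimal. The highest weight of $V_r$ and the lowest weights of the other two modules add up to $\mu+\one$, whatever $r$ is. On the other hand, $S_r(x_i)$ can be nonzero only on vectors of total weight $\tau+\one-\eps_i$. Comparing the sums of the first $i$ entries, we get $\theta_1+\cdots+\theta_i=1$. By \eqref{eq:theta}, $\theta_{i+1}+\cdots+\theta_m=0$, so $\theta_1\geq\cdots\geq\theta_{i+1}\geq0$, and hence $\theta_1=1$.

\item \emph{In any case, $\theta_1=1$.}

We may assume that $S_r^+(K)=0$ for $r=1,2,3$. Consider the set of $g\in\GL_m$ such that the forms in $S_r(gK)$ vanish when their $r$th argument is $gv_r^+$. It is closed and contains the dense set $G^-G^+$, so it is $\GL_m$. The orbit of $v_r^+$ spans $V_r$. Hence, for $(g_1,g_2,g_3)$ in a dense open set, the linear forms
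\[
s_r(\zeta)\bydef S_r(\zeta)(g_1v_1^+,g_2v_2^+,g_3v_3^+)
\]
on $\Lambda^1$ are not all zero. They satisfy $s_1+s_2+s_3=0$ and $s_r(g_rK)=0$. If $m\geq3$ this is impossible, since three general hyperplanes have linearly independent equations.

If $m=2$, choose the three lines $g_rK$ distinct. Then all the $s_r$ are nonzero, and $s_2(\zeta)\neq0$ for $\zeta=g_1x_1$. Equation \eqref{eq:S}, for $X=g_1E_{11}g_1^{-1}$ and $\{r,s\}=\{1,2\}$, gives $\lambda_1s_2(\zeta)=0$. So $\mu_2=\lambda_1\equiv0$, and $\mu_1\equiv-1$ by \eqref{eq:theta}. Thus $V\cong W_{-1}$, for which we know that $\theta_1=1$.

\item Let $V^j$ be the sum of the weight spaces whose weight has first entry $\mu_1+j$, and write now $P=P(x_1)$ and $Q=Q(x_1)$. Since $\tau_1=\mu_1+1$, both $P$ and $Q$ map $V^i\otimes V^j$ into $V^{i+j}$, and $E_{11}$ acts on $V^j$ as $j-1$. We claim that \emph{the product $ab\bydef P(a,b)$ on $V^0$ is nonzero.}

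By \eqref{eq:PQ} for $E_{11}$, we have $Q=-P$ on $V^0\otimes V^0$, $Q=0$ on $V^1\otimes V^0$, and $P=0$ on $V^0\otimes V^1$. Any $X\in\espan{E_{12},\ldots,E_{1m}}$ annihilates $x_1$, so it is a derivation of both $P$ and $Q$. Hence
\begin{equation}\label{eq:level}
P(Xa,b)=X(ab)=-Q(a,Xb)\quad\text{for }a,b\in V^0.
\end{equation}
For $Y,Y'\in\espan{E_{21},\ldots,E_{m1}}$ we have $Y'Yx_1=0$, so $Y'Y$ annihilates the elements $P$ and $Q$ of the module $\Hom(V\otimes V,V)$.

Suppose that $V^0V^0=0$, and let $k$ be least such that $P$ or $Q$ is nonzero on some $V^i\otimes V^{k-i}$. The vectors $Xa$ span $V^1$, so $k\geq2$. By the minimality of $k$, the values of $P$ and $Q$ in $V^k$ are annihilated by all the $Y'Y$. Thus, for $j=k$ or $j=k-1$, the subspace of $V^j$ annihilated by all the $Y$ is nonzero. This subspace is stable under $\frn^-$, so it contains $v^-$. This is absurd, because $j\geq1$.

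\item \emph{The subalgebra $\frgl_{m-1}=\espan{E_{ij}:i,j\geq2}$ annihilates $V^0$.}

Take $\zeta\in\espan{x_2,\ldots,x_m}$ and $D\in\espan{\pd_2,\ldots,\pd_m}$ with $D(\zeta)=1$, and put $X=x_1D$, $Y=\zeta\pd_1$ and $H=\zeta D$. Then $[Y,X]=H-E_{11}$ and $[[Y,X],X]=-2X$. Also $H^{[p]}=H$, so $H$ is diagonalizable on $V^0$. For $c\in V^0$ with $Hc=\gamma c$ we have
\[
Yc=0,\qquad YXc=(\gamma+1)c,\qquad Y^2X^2c=2\gamma(\gamma+1)c.
\]
Let $a,b\in V^0$ be eigenvectors of $H$ with eigenvalues $\alpha,\beta$, and put $\gamma=\alpha+\beta$ and $R=P-Q$. By step (iii), $R(a,b)=2ab$ and $R(Xa,b)=R(a,Xb)=X(ab)$. By \eqref{eq:PQ} and \eqref{eq:level},
\[
R(Xa,Xb)=P(Xa,Xb)+P(X^2a,b)=XP(Xa,b)=X^2(ab).
\]
Evaluating $Y^2\cdot R=0$ at $(Xa,Xb)$, we obtain
\[
0=\bigl(2\gamma(\gamma+1)-2(\gamma+2)(\gamma+1)+4(\alpha+1)(\beta+1)\bigr)ab=4\alpha\beta\,ab.
\]
Since $H$ is a derivation of the algebra $V^0$, it follows that $HV^0$, the sum of the eigenspaces with nonzero eigenvalue, is an ideal with zero square. The elements $H$ span $\frgl_{m-1}$, and a finite sum of solvable ideals is solvable. So $\frgl_{m-1}V^0$ is a solvable ideal of $V^0$.

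The $\frgl_{m-1}$-module $V^0$ is irreducible, because it is generated by $v^-$ and any nonzero submodule contains $v^-$. By step (iii), then, $V^0V^0=V^0$, so $V^0$ is not solvable. Therefore $\frgl_{m-1}V^0$ is a proper submodule, and hence it is zero.
\end{romanenumerate}
We conclude that $\mu\equiv-\eps_1$, so $V\cong W_{-1}$. Step (iii) uses only the weight of $(P,Q)$, so it now applies to every nonzero element of $\cH$. As $\dim V^0=1$, we get $\dim\cH=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The products listed are invariant by Section \ref{ss:construction}, and the modules are irreducible by Lemma \ref{le:modules}. By the same lemma, we need only consider the modules $d\Omega^{r-1}$, which are covered by Proposition \ref{pr:exact}, and the modules $T(V)$ with $V$ nonexceptional.

An invariant product on $T(V)$ is the sum of its homogeneous components. The component of order $0$ is pointwise, and the others are described by Propositions \ref{pr:higher} and \ref{pr:one}. Finally, a nonzero invariant product on $V$ forces the identity matrix to act as $0$. This excludes nonzero pointwise products in (2) and (3), and for any nonexceptional $V$ if $m=1$.
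\end{proof}

\begin{remark}
Outside cases (2) and (3), the theorem gives an isomorphism
\[
\Hom_W\bigl(T(V)\otimes T(V),T(V)\bigr)\cong\Hom_{\frgl_m}(V\otimes V,V)
\]
for any nonexceptional $V$. The dimension of the right-hand side is a question about $\frgl_m$ alone, which we do not address.
\end{remark}

\subsection{Simple algebras and twisted forms}\label{ss:forms}

For simple algebras the list is completely explicit.

\begin{corollary}\label{co:simple}
The simple algebras of dimension greater than $1$ on which $W(m;\un)$ acts irreducibly by derivations are precisely those given by the nonzero products in cases \textup{(2)}, \textup{(3)} and \textup{(4)} of Theorem \ref{th:main}. In particular, if a Jacobson--Witt algebra $W(m;\one)$ acts in this way on an algebra not isomorphic to itself, then $p=7$, $m=1$, and the algebra is the Malcev algebra of trace zero octonions.
\end{corollary}
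\begin{proof}
In case (1), $\cO_{(1)}\otimes V$ is a proper nonzero ideal. In case (2) the algebra is simple.

In case (3), $f\cdot1=2f'''$, so a nonzero ideal contains a nonzero element $f=c_0+c_1x+c_2x^{(2)}$. We have $f\cdot x=3c_2$, and $f\cdot x^{(2)}=-3c_1$ if $c_2=0$. So the ideal contains $1$, and hence all the $x^{(i)}$ with $i\leq q-4$. The products of $x^{(q-1)}$ by $x$, $x^{(2)}$ and $x^{(3)}$ are $-3x^{(q-3)}$, $-3x^{(q-2)}$ and $2x^{(q-1)}$, so the ideal is the whole algebra.

For case (4) we use Block's theorem \cite{Block}: a finite-dimensional algebra with nonzero product, and with no proper nonzero ideal invariant under all derivations, is the tensor product of a simple algebra and $\cO(r;\one)$, for some $r\geq0$. Here the dimension is prime to $p$, so $r=0$.

For $n=1$, the algebra in (3) is the algebra of trace zero octonions by \cite[Section 2.1 and Theorem 4]{CE}.
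\end{proof}

Now let $\FF$ be an arbitrary field of odd characteristic, with algebraic closure $\Falg$, and let $\cL$ be a twisted form of $W(m;\un)$ over $\FF$. If $\dim\cL>3$, a theorem of Waterhouse \cite{Waterhouse} gives a commutative $\FF$-algebra $\cA$ such that $\cL$ is an $\cA$-submodule of $\Der(\cA)$, and such that the pair $(\cA,\cL)$ becomes isomorphic to $(\cO,W)$ over $\Falg$.

\begin{corollary}\label{co:forms}
Let $M$ be an absolutely irreducible $\cL$-module with $\dim M>1$. Then $M$ has an invariant product that makes it a central simple algebra if and only if one of the following holds:
\begin{enumerate}
\item $M\cong\cL$;
\item $m=1$, $p=7$ and $M\cong\cL\otimes_\cA\cL\otimes_\cA\cL$;
\item $m=1$, $n\geq2$ and $M\cong\cA/\FF1$.
\end{enumerate}
The spaces of invariant products have dimension $1$, $1$ and $n-1$, respectively, and any nonzero invariant product on these modules gives a central simple algebra.
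\end{corollary}
\begin{proof}
Over $\Falg$ these modules become $W$, $T(-3)$ and $d\Omega^0$. The formation of $\Hom_\cL$ commutes with extension of scalars. So two absolutely irreducible modules that become isomorphic over $\Falg$ are isomorphic (as in \cite[Remark 5]{CE}), and the dimension of the space of invariant products may be computed over $\Falg$. An algebra is central simple if and only if it is simple over $\Falg$. The result now follows from Theorem \ref{th:main} and Corollary \ref{co:simple}.
\end{proof}

For $n=1$, case (2) describes without coordinates the module that underlies the embeddings in $G_2$ of the twisted forms of the Witt algebra \cite[Theorem 7]{CE}.

\section{Characteristic $2$ and the Hamiltonian algebras}\label{se:limits}

The hypothesis on the characteristic in Theorem \ref{th:main} cannot be removed.

\begin{proposition}
In characteristic $2$, the adjoint module for $W(2;\one)$ is irreducible and has an invariant product that is not a multiple of the Lie bracket.
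\end{proposition}
\begin{proof}
The projective vector fields $\pd_i$, $x_i\pd_j$ and $x_i(x_1\pd_1+x_2\pd_2)$ span a subalgebra of $\Der(\FF[x_1,x_2])$ isomorphic to the simple Lie algebra $\mathfrak{pgl}_3(\FF)\cong\frsl_3(\FF)$. They preserve the ideal $(x_1^2,x_2^2)$ and induce a basis of $W(2;\one)$. Hence $W(2;\one)\cong\frsl_3(\FF)$. The product $a\circ b=ab+\tr(ab)I_3$ on $\frsl_3(\FF)$ is invariant, and $a\circ a=a\neq0$ for $a=\mathrm{diag}(1,1,0)$.
\end{proof}

\begin{remark}
For the Hamiltonian algebras, products that are neither pointwise nor the Lie bracket already occur in two variables. In characteristic $0$, Grozman \cite{GrozmanSp} found such a product, of order $2$, on symmetric $2$-tensors. Here is a modular family of order $1$.

Let $p\geq5$ with $3\mid p+1$, and put $k=(2p-1)/3$. Let $V$ be the space of homogeneous polynomials of degree $k$ in $y_1,y_2$, where $y_i$ stands for $\pd_i$. The Poisson bracket $\{f,g\}=\sum_i(\pd_{y_i}f\,\pd_{x_i}g-\pd_{x_i}f\,\pd_{y_i}g)$, followed by reduction modulo $(y_1^p,y_2^p)$, gives a $W(2;\one)$-invariant map $T(V)\times T(V)\to T(V')$. Here $V'$ is the component of degree $2k-1$ of $\FF[y_1,y_2]/(y_1^p,y_2^p)$. The map is nonzero, because $\{y_1^k,x_1y_2^k\}=k\,y_1^{k-1}y_2^k$.

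Since $k+(2k-1)=2p-2$, multiplication into the top component shows that $V'\cong V^*\cong V$ as $\frsl_2$-modules. So $T(V)$ has a nonzero product of order $1$ that is invariant under the simple Lie algebra $H(2;\one)^{(2)}$. As $2\leq k\leq p-1$, the module $T(V)$ is irreducible for this Lie algebra (see \cite{Shen}). It has dimension $(k+1)p^2$, so it is not the adjoint module.
\end{remark}

\end{document}
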